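\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{lema}[theor]{Lemma}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\can}{\mathfrak{i}}
\newcommand{\T}{\mathcal{T}}
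\newcommand{\cyc}{\sum_{\rm cyclic}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\begin{titlepage}
\vspace*{1.5cm}
\begin{center}
{\huge Canonical double extension and classification of quadratic Lie superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2cm}
\begin{center}{\large\bf Abstract}\end{center}

We consider finite-dimensional Lie superalgebras with an even or odd invariant scalar product over any field of characteristic different from $2$. We prove that each of them is, in a canonical way, a single generalized double extension of an orthogonal sum of an abelian superalgebra and differentiably simple ones. We deduce a bijection between their isometry classes and the orbits in certain explicit cohomology sets. The cocycle equation contains a term of Pontryagin type; this term disappears in characteristic zero, and it cannot be removed in any odd characteristic. Over an algebraically closed field we also determine which quadratic Lie superalgebras are $T^*$-extensions and, in characteristic zero, for which simple Lie superalgebras every generalized double extension is an ordinary one.

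\vspace*{1cm}
\noindent{\it Keywords:} Quadratic Lie superalgebra, generalized double extension, $T^*$-extension, differentiably simple Lie superalgebra, quadratic cohomology

\vspace*{0.5cm}
\noindent{\it MSC:} 17B05, 17B20, 17B40, 17B50, 17B56.
\end{titlepage}

\section*{Introduction}

Let $\g$ be a finite-dimensional Lie superalgebra over a field $\K$ of characteristic different from $2$. One calls $\g$ quadratic when it carries a non-degenerate supersymmetric bilinear form $B$, even or odd, such that $B([X,Y],Z)=B(X,[Y,Z])$. Typical examples are $\mathfrak{gl}(n|n)$ with the supertrace form and $\mathfrak{q}(n)$ with the odd trace form.

For Lie algebras in characteristic zero there are two kinds of structure theorems. Medina and Revoy \cite{MR} showed that repeated double extensions and orthogonal sums produce every quadratic Lie algebra, and Bordemann \cite{Bo} described the solvable ones through $T^*$-extensions. Kath and Olbrich \cite{KO} replaced the induction by a classification scheme: a real quadratic Lie algebra without simple ideals has a canonical isotropic ideal $\I$ with $\I^\perp/\I$ abelian, and is determined by a class in a quadratic cohomology set.

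For superalgebras, as far as we know, only theorems of the first kind have been available. After the work of Benamor and Benayadi \cite{BB}, the generalized double extension was introduced by Bajo, Benayadi and Bordemann \cite{BBB}. Their main theorem, for even $B$ and $\K$ algebraically closed of characteristic zero, builds every quadratic Lie superalgebra by a sequence of orthogonal sums and generalized double extensions by simple or one-dimensional superalgebras. Odd forms were studied in \cite{ABB}, and Garc\'{\i}a-Delgado \cite{GD} extended the inductive description to both parities. These descriptions depend on a chain of choices of unbounded length, and do not decide when two chains give the same superalgebra. Nor does the theorem of Kath and Olbrich carry over as it stands: $\mathfrak{gl}(2|2)$ has no simple ideal, yet $\I^\perp/\I$ is non-solvable for each of its isotropic ideals $\I$.

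In this paper we obtain a classification for both parities and every field of characteristic different from $2$ (Theorem \ref{main}). One canonical extension suffices. It starts from an orthogonal sum $\fa\oplus\fm$, where $\fa$ is abelian and $\fm$ is a sum of differentiably simple pieces which we call {\it blocks}. No other choice of isotropic ideal avoids these blocks, and every block occurs. Once the outer action on $\fa\oplus\fm$ is fixed, the extension is given by a solution of
\[
d\alpha=0,\qquad d\gamma=q(\alpha)+P,
\]
where $\alpha$ is a $2$-cochain with values in $\fa$, $\gamma$ is a scalar $3$-cochain, $q$ is a quadratic map, and the $4$-cochain $P$ comes from $\fm$. We prove that one can always take $P=0$ if and only if $\K$ has characteristic zero. As in \cite{KO}, the classification is a scheme whose parameters include an auxiliary Lie superalgebra, and not a finite list. We do not treat characteristic $2$, and we list the blocks only over algebraically closed fields of characteristic zero.

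There are six sections. Section 1 recalls the generalized double extension. The canonical ideal is constructed in Section 2, and the blocks in characteristic zero are studied in Section 3. Section 4 contains the classification. The last two sections put the descriptions of \cite{BBB} in optimal form. In Section 5 the theorem on solvable superalgebras becomes a necessary and sufficient condition for an arbitrary quadratic Lie superalgebra to be a $T^*$-extension. In Section 6 we show that no simple superalgebra can be omitted from the inductive description, and that the ordinary double extension suffices exactly for the Lie algebras and $\mathfrak{osp}(1|2n)$.

Several ideas are borrowed. The use of a canonical ideal, the cohomology sets for $P=0$ and the form of the conditions $(A_k)$, $(B_k)$ below come from \cite{KO}. The cochain $P$ is an analogue of the Pontryagin form in the theory of Courant algebroids \cite{Br,CSX}. Section 3 rests on theorems of Kac \cite{K} and Cheng \cite{Ch}. Section 5 uses the standard reduction of forms in abelian categories \cite{QSS} and a theorem of Duflo.

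\medskip
\noindent{\bf Notations}: Superalgebras and modules are finite-dimensional, subspaces are graded, and maps and isomorphisms are even unless the contrary is said. Derivations may have either parity. Lie superalgebras are defined by skew-symmetry and the Jacobi identity; in characteristic $3$ no cubic axiom is imposed. We fix $\delta\in\mathbb{Z}_2$, the parity of the forms. We write $\K_\delta$ for the one-dimensional superspace of parity $\delta$, $V^\vee=\Hom(V,\K_\delta)$, and $\Pi$ for the change of parity.

Multilinear formulas are written without signs. They are to be read in the Grassmann envelopes of the spaces involved, which amounts to inserting the Koszul signs. The space of even super-alternating $k$-linear maps from $\fl$ to $V$ is $C^k(\fl,V)$, we put $C^k(\fl)=C^k(\fl,\K_\delta)$, and $d$ is the Chevalley--Eilenberg differential. Cyclic sums are taken over $X,Y,Z$.

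\section{Preliminaries}

\begin{defi}{\rm
\begin{enumerate}
\item[i)] A $\g$-module $V$ is {\it orthogonal} if it is equipped with a non-degenerate supersymmetric invariant form $B:V\otimes V\to\K_\delta$. A submodule $U$ is {\it isotropic} if $U\subseteq U^\perp$.
\item[ii)] The Lie superalgebra $\g$ is {\it quadratic} if its adjoint module is equipped with such a form. An {\it isometry} is an isomorphism of Lie superalgebras preserving the forms.
\item[iii)] The {\it core} of an isotropic ideal $\I$ is the quadratic Lie superalgebra $\I^\perp/\I$.
\end{enumerate}}
\end{defi}

Invariance gives $[\I,\I^\perp]=0$ for every ideal $\I$, and shows that $[\g,\g]^\perp$ is the centre $\fz(\g)$. We denote by $\Der_a(\g)$ the superalgebra of derivations which are skew for $B$, and put $\Out_a(\g)=\Der_a(\g)/\ad\g$.

Let $\fc$ be a quadratic Lie superalgebra and $\fl$ a Lie superalgebra. For $\psi\in C^2(\fl,\fc)$ define $q(\psi)\in C^4(\fl)$ by
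\[
q(\psi)(X,Y,Z,T)=\cyc B(\psi(X,Y),\psi(Z,T)).
\]

\begin{defi}{\rm A {\it context} consists of a linear map $\phi:\fl\to\Der_a(\fc)$ and cochains $\psi\in C^2(\fl,\fc)$, $\gamma\in C^3(\fl)$ such that
\begin{gather}
[\phi(X),\phi(Y)]-\phi([X,Y])=\ad\psi(X,Y),\label{c1}\\
\cyc\bigl(\phi(X)\psi(Y,Z)-\psi([X,Y],Z)\bigr)=0,\label{c2}\\
d\gamma=q(\psi).\label{c3}
\end{gather}
The associated {\it generalized double extension} of $\fc$ by $\fl$ is $\fd=\fl\oplus\fc\oplus\fl^\vee$, with the form $B(X+u+F,Y+v+G)=B(u,v)+F(Y)+G(X)$ and the brackets
\begin{equation}\label{br}
\begin{aligned}
{}[X,Y]&=[X,Y]_\fl+\psi(X,Y)+\gamma(X,Y,\cdot),& [X,F]&=-F([X,\cdot\,]_\fl),\\
[X,u]&=\phi(X)u-B(\psi(X,\cdot),u),& [u,F]&=0,\\
[u,v]&=[u,v]_\fc+B(\phi(\cdot)u,v),& [F,G]&=0.
\end{aligned}
\end{equation}}
\end{defi}

The case $\fc=0$ is the {\it $T^*$-extension}. The {\it ordinary double extension} is the case $\psi=0$, $\gamma=0$, where one may also add to $B$ an invariant supersymmetric form on $\fl$. The next result is \cite[Theorems 2.3 and 3.1]{BBB} for even forms and is in \cite{GD} for odd ones. We recall the proof because our field is more general.

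\begin{prop}\label{gde}
The space $\fd$ is a quadratic Lie superalgebra. Conversely, let $\I$ be an isotropic ideal of a quadratic Lie superalgebra $\g$, and put $\fl=\g/\I^\perp$, $\fc=\I^\perp/\I$. Linear sections $\fl\to\g$ with isotropic image exist, and each of them identifies $\g$ with a generalized double extension of $\fc$ by $\fl$, in such a way that $\I=\fl^\vee$.
\end{prop}

\dem Formulas (\ref{br}) say that $\Theta=B([\cdot,\cdot],\cdot)$ is the alternating form whose only non-zero components are
\begin{gather*}
\Theta(X,Y,Z)=\gamma(X,Y,Z),\quad \Theta(X,Y,u)=B(\psi(X,Y),u),\quad \Theta(X,Y,F)=F([X,Y]_\fl),\\
\Theta(X,u,v)=B(\phi(X)u,v),\quad\Theta(u,v,w)=B([u,v]_\fc,w).
\end{gather*}
So $B$ is invariant. The Jacobi identity is the vanishing of the alternating form $B([x,y],[z,t])+B([y,z],[x,t])+B([z,x],[y,t])$. On $(X,Y,u,v)$, $(X,Y,Z,u)$ and $(X,Y,Z,T)$ this gives (\ref{c1}), (\ref{c2}) and (\ref{c3}) respectively. On $(X,u,v,w)$ it says that $\phi(X)$ is a derivation. On $(X,Y,Z,F)$ and on four elements of $\fc$ it gives the Jacobi identities of $\fl$ and $\fc$. All other components vanish identically.

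Conversely, $B$ identifies $\I$ with $\fl^\vee$. If $s$ is any section, $X\mapsto sX-\frac12B(sX,s\,\cdot)$ is an isotropic one. Given an isotropic section $s$, identify $\fc$ with $(s\fl+\I)^\perp$. Since $\I$ and $\I^\perp$ are commuting ideals, $\Theta$ has the above shape, and the same computation shows that its components form a context.\fin

Two generalized double extensions of $\fc$ by $\fl$ are {\it equivalent} if some isometry between them preserves $\fl^\vee$ and induces the identity on $\fl$ and on $\fc$.

\begin{prop}\label{gauge}
The contexts $(\phi,\psi,\gamma)$ and $(\phi',\psi',\gamma')$ give equivalent extensions if and only if there are $\tau\in C^1(\fl,\fc)$ and $\sigma\in C^2(\fl)$ such that
\begin{align*}
\phi'(X)&=\phi(X)+\ad\tau X,\\
\psi'(X,Y)&=\psi(X,Y)+\phi(X)\tau Y-\phi(Y)\tau X-\tau[X,Y]+[\tau X,\tau Y],\\
\gamma'(X,Y,Z)&=(\gamma+d\sigma)(X,Y,Z)+B([\tau X,\tau Y],\tau Z)\\
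&\quad+\cyc B\bigl(\psi(X,Y)+\phi(X)\tau Y-\tfrac12\tau[X,Y],\tau Z\bigr).
\end{align*}
For every $(\tau,\sigma)$ these formulas transform a context into a context.
\end{prop}

\dem An equivalence $\fd'\to\fd$ restricts on $\fl$ to an isotropic section of $\fd\to\fl$, whose context is that of $\fd'$. Conversely each isotropic section gives a context and an equivalence, by Proposition \ref{gde}. The isotropic sections are the maps $sX=X+\tau X+\sigma(X,\cdot)-\frac12B(\tau X,\tau\,\cdot)$. The formulas express the action of $sX$ on $\fc$, the class of $[sX,sY]-s[X,Y]$ in $\fc$, and $\Theta(sX,sY,sZ)$.\fin

\section{Canonical isotropic ideal of a quadratic Lie superalgebra}

\subsection{Construction}

Let $V$ be an orthogonal module and $\soc V$ the sum of its simple submodules. The submodule
\[
n(V)=\soc V\cap(\soc V)^\perp
\]
is isotropic. It is zero if and only if $V$ is completely reducible. Indeed, if $n(V)=0$ then $(\soc V)^\perp$ has no simple submodule and is zero; the converse is clear.

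\begin{defi}{\rm
For a quadratic Lie superalgebra $\g$, define isotropic ideals by $\I_0=0$ and $\I_{k+1}/\I_k=n(\I_k^\perp/\I_k)$. Their union $\can(\g)$ is the {\it canonical ideal} of $\g$.

A {\it block} is a non-abelian quadratic Lie superalgebra $\fm$ whose only ideals stable under $\Der_a(\fm)$ are $0$ and $\fm$.}
\end{defi}

A block is perfect and has zero centre.

\begin{lema}\label{core}
Let $\fc$ be a quadratic Lie superalgebra which is completely reducible under a subalgebra $D$ of $\Der_a(\fc)$ containing $\ad\fc$. Then $\fc$ is the orthogonal sum of $\fa=\fz(\fc)$ and $\fm=[\fc,\fc]$, and $\fm$ is an orthogonal sum of blocks $\fm_1,\dots,\fm_r$ which are simple $D$-modules. Every $D$-submodule of $\fm$ is a sum of some of the $\fm_i$, and every simple submodule of $\fc$ lies in $\fa$ or in $\fm$.
\end{lema}

\dem Write $\fc$ as a direct sum of simple $D$-modules. These are ideals, so distinct summands commute. A summand $U$ satisfies either $[U,U]=0$, and is then central, or $[U,U]=U$ and $\fz(U)=0$. Call $\fm_1,\dots,\fm_r$ the summands of the second kind. By invariance $\fm_i=[\fm_i,\fm_i]$ is orthogonal to all other summands, so it is non-degenerate and is a block. Finally, if a submodule $U$ has non-zero projection on $\fm_i$, then $0\ne[U,\fm_i]\subseteq U\cap\fm_i$, whence $\fm_i\subseteq U$.\fin

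\begin{theor}\label{onestep}
Every quadratic Lie superalgebra $\g$ is a generalized double extension, with $\fl^\vee=\can(\g)$, of an orthogonal sum $\fa\oplus\fm_1\oplus\dots\oplus\fm_r$, where $\fa$ is abelian and completely reducible under $\fl$, and the $\fm_i$ are blocks which are simple $\g$-modules. Every isometry $\g\to\g'$ maps $\can(\g)$ onto $\can(\g')$.
\end{theor}

\dem The sequence $(\I_k)$ involves no choice, and it stops when $\I_k^\perp/\I_k$ is a completely reducible $\g$-module. Apply Proposition \ref{gde} and Lemma \ref{core}.\fin

We shall need a way to recognize the canonical ideal.

\begin{lema}\label{crit}
Let $\I$ be an isotropic ideal of $\g$. Put $\J_0=0$, $\J_{k+1}/\J_k=\soc(\I/\J_k)$ and $M_k=\J_k^\perp/\J_k$. Then $\I=\can(\g)$ if and only if, for all $k\geq0$:
\begin{enumerate}
\item[$(a_k)$] $\soc M_k\subseteq\I^\perp/\J_k$;
\item[$(b_k)$] the image of $\soc M_k$ in $\I^\perp/\I$ is non-degenerate.
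\end{enumerate}
\end{lema}

\dem Assume $\I_k=\J_k$, $(a_k)$ and $(b_k)$. The form on $\soc M_k$ is then pulled back from its non-degenerate image in $\I^\perp/\I$. Hence $n(M_k)=\soc M_k\cap(\I/\J_k)=\J_{k+1}/\J_k$, that is, $\I_{k+1}=\J_{k+1}$. By induction the conditions are sufficient.

Now let $\I=\can(\g)$. By the same induction, it is enough to deduce $(a_k)$ and $(b_k)$ from $\I_k=\J_k$. Write $\soc M_k=(\I_{k+1}/\I_k)\oplus N$ with $N$ a submodule; then $N$ is non-degenerate. If $j\geq k$ and $N$ is orthogonal to $\I_j/\I_k$, then $N$ maps into the socle of $\I_j^\perp/\I_j$, so it is orthogonal to $\I_{j+1}/\I_k$. Thus $N\subseteq\I^\perp/\I_k$. This gives $(a_k)$. The image of $\soc M_k$ in $\I^\perp/\I$ is an isometric copy of $N$, which gives $(b_k)$.\fin

\subsection{The blocks cannot be avoided}

\begin{prop}\label{layer}
Let $\fm=\fm_1\oplus\dots\oplus\fm_r$ be the sum of blocks in Theorem \ref{onestep}. The core of every isotropic ideal $\I'$ of $\g$ contains a perfect ideal $Q$ with $Q/\fz(Q)$ isometric to $\fm$. If this core is a completely reducible $\g$-module, its derived algebra is isometric to $\fm$. Every orthogonal sum of blocks occurs as $\fm$ for some $\g$.
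\end{prop}

\dem Put $\I=\can(\g)$; we shall use only that its core is completely reducible. Let $M\subseteq\I^\perp$ be the preimage of $\fm$, and $E=[M,M]$. Since $M=E+\I$ and $[M,\I]=0$, the ideal $E$ is perfect. The image of $E\cap\I'$ in $\fm$ is an isotropic submodule, hence zero by Lemma \ref{core}. So $E\cap\I'\subseteq\I$, and $[E,[E,\I']]=0$. As $E$ is perfect, this implies $[E,\I']=0$, and then $B(E,\I')=B([E,E],\I')=0$.

Therefore $Q=E/(E\cap\I')$ is a perfect ideal of the core of $\I'$, and is a central extension of $\fm$ compatible with the forms. If that core is completely reducible, with derived algebra $\fm'$, then $Q$ is a sum of blocks of $\fm'$. So $Q$ has zero centre and $\fm$ embeds isometrically in $\fm'$. Exchanging $\I$ and $\I'$ shows that the dimensions are equal.

For the last assertion, take the ordinary double extension of a given sum of blocks $\fm$ by $\fl=\Der_a(\fm)$, and $\I'=\fl^\vee$.\fin

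In particular, $\g$ is a generalized double extension of an abelian superalgebra, or even of a solvable one, if and only if $r=0$.

\section{Blocks in characteristic zero}

In this section $\K$ has characteristic zero. Let $\Lambda(n)$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, let $W(n)=\Der\Lambda(n)$, and let $\int f$ be the coefficient of $\xi_1\cdots\xi_n$ in $f$. A non-abelian Lie superalgebra is {\it differentiably simple} if it has no non-zero proper ideal stable under all derivations. Blocks have this property. Over an algebraically closed field we use the following known facts.

\begin{enumerate}
\item[(F1)] (\cite[\S5.1]{K}, \cite{Ch}.) A differentiably simple Lie superalgebra is isomorphic to $\fs\otimes\Lambda(n)$ with $\fs$ simple, and
\[\Der(\fs\otimes\Lambda(n))=\bigl(\Der(\fs)\otimes\Lambda(n)\bigr)\rtimes\bigl(1\otimes W(n)\bigr).\]
\item[(F2)] (\cite{K}.) A simple Lie superalgebra is a Lie algebra, or is basic classical (of type $\mathfrak{sl}$, $\mathfrak{psl}$, $\mathfrak{osp}$, $D(2,1;a)$, $F(4)$, $G(3)$), or is one of $\mathfrak{psq}(k)$, $\mathfrak{spe}(k)$, $W(k)$ $(k\geq3)$, $S(k)$ $(k\ge4)$, $\tilde S(k)$ $(k\geq4$ even$)$, $H(k)$ $(k\geq5)$.
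\item[(F3)] (\cite[\S5.1]{K}; see also \cite[Theorem 3.1]{SV}.) All derivations of $\mathfrak{sl}(k|k')$ with $k\ne k'$, of $\mathfrak{osp}(2|2k)$ and of $W(k)$ are inner.
\end{enumerate}

Let $\fr$ be a Levi subalgebra of the even part of a simple $\fs$. The $\fr$-module $\fs$ is described in \cite{K} and tabulated in \cite[\S3.1]{SV}. One reads off that the centralizer $\fs^{\fr}$ is an even line for the three families in (F3), and is zero in all other cases.

For simple complex Lie superalgebras the next theorem can be seen from the known lists of derivations. We need it for all differentiably simple ones and over any field of characteristic zero.

\begin{theor}\label{split}
Let $\fm$ be a direct sum of differentiably simple Lie superalgebras over a field of characteristic zero. Then $\ad\fm$ has a complementary subalgebra in $\Der(\fm)$. If $\fm$ is quadratic, the map $\Der_a(\fm)\to\Out_a(\fm)$ has a section which is a homomorphism.
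\end{theor}

\dem Let $\fr$ be a Levi subalgebra of $\fm_{\bar0}$ and $\mathcal Z$ the centralizer of $\ad\fr$ in $\Der(\fm)$. Since $\fr$ acts trivially on $\Der(\fm)/\ad\fm$, Weyl's theorem gives $\Der(\fm)=\ad\fm+\mathcal Z$. As $\fm$ has zero centre, we get an exact sequence
\begin{equation}\label{seq}
0\to\fm^\fr\to\mathcal Z\to\Der(\fm)/\ad\fm\to0,
\end{equation}
and it suffices to split it.

Extend scalars to the algebraic closure. In characteristic zero $\fm$ stays completely reducible under its derivations, and it stays perfect. By (F1) it becomes a direct sum of ideals $\fs_j\otimes\Lambda(n_j)$, each stable under all derivations. Let $\fr_j$ be a Levi subalgebra of $(\fs_j)_{\bar0}$. Then $\bigoplus\fr_j\otimes1$ is a Levi subalgebra of $\fm_{\bar 0}$. By Malcev's theorem it is conjugate to $\fr$ under $\exp(\ad x)$ for some $x$ in the nilpotent radical of $\fm_{\bar0}$. Such an $x$ acts nilpotently on $\fm$, so $\exp(\ad x)$ is an automorphism of $\fm$. We may thus assume $\fr=\bigoplus\fr_j\otimes1$. Then (\ref{seq}) is a direct sum over $j$ of sequences with kernel $\fs_j^{\fr_j}\otimes\Lambda(n_j)$ and middle term
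\[
\bigl(\Der(\fs_j)^{\fr_j}\otimes\Lambda(n_j)\bigr)\rtimes W(n_j).
\]
If $\fs_j^{\fr_j}=0$ the kernel is zero. Otherwise the kernel is abelian, and by (F3) the subalgebra $W(n_j)$ is a complement to it.

So (\ref{seq}) has abelian kernel and splits over the algebraic closure. For an extension with abelian kernel, correcting a linear section to a homomorphism is an inhomogeneous linear system with coefficients in $\K$. Hence (\ref{seq}) splits over $\K$. For the last assertion, intersect a complement with $\Der_a(\fm)$, which contains $\ad\fm$.\fin

For $n\geq1$ let $\lambda_t$ be the linear form on $\Lambda(n)$ which is $1$ on $\xi_1\cdots\xi_n$, is $t$ on $1$, and is $0$ on the other monomials. Here $t\in\K$, and $t=0$ if $n$ is odd. For $n=0$ let $\lambda_t$ be the identity of $\K$.

\begin{theor}\label{list}
Let $\K$ be algebraically closed of characteristic zero. Up to isometry, the blocks are exactly the superalgebras $\fs\otimes\Lambda(n)$ with the form
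\[
B(x\otimes f,y\otimes g)=b(x,y)\lambda_t(fg),
\]
where $b$ is an invariant scalar product on $\fs$, $|b|+n\equiv\delta \pmod 2$, and one of the following holds:
\begin{enumerate}
\item[i)] $\fs$ is a simple Lie algebra or is basic classical, and $b$ is even;
\item[ii)] $\fs=\mathfrak{psq}(k)$ with $k\geq3$, and $b$ is odd;
\item[iii)] $\fs=H(k)$ with $k\geq5$, and $b$ has the parity of $k$.
\end{enumerate}
\end{theor}

\dem By (F1) a block has the form $\fs\otimes\Lambda(n)$. The centroid of $\fs$ is a supercommutative division superalgebra, hence is $\K$. So the invariant bilinear forms on $\fs$, of both parities, form a space of dimension at most one. Invariance under $\fs\otimes1$ gives $B(x\otimes f,y\otimes g)=b(x,y)\mu(f,g)$ with $b$ homogeneous and non-degenerate. Applying invariance to $x\otimes f$, $y\otimes g$, $z\otimes1$ gives $\mu(f,g)=\lambda(fg)$ with $\lambda=\mu(\cdot,1)$. Non-degeneracy means $\lambda(\xi_1\cdots\xi_n)\neq0$, so the homogeneous form $\lambda$ has the parity of $n$. Rescaling $b$, we make this value $1$.

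Suppose $\lambda$ is non-zero in some degree $i$ with $0<i<n$, and take $i$ maximal; then $n-i$ is even. Every linear form on $\Lambda^i$ can be written $f\mapsto\int Xf$ with $X\in W(n)$ of degree $n-i$: the field $\xi_j\xi_{I^c}\partial_j$, for $j\in I$, detects exactly the monomial $\xi_I$. For a suitable $X$, the form $\lambda\circ\exp X$ therefore vanishes in degree $i$ and agrees with $\lambda$ in higher degrees. Repeating this we reach $\lambda_t$.

Conversely, write $\lambda_t(f)=\int uf$ with $u$ even and invertible. The derivations $1\otimes u^{-1}\partial_j$ are skew, because $\lambda_t(u^{-1}\partial_jf)=0$. The ideals of $\fs\otimes\Lambda(n)$ are the $\fs\otimes U$ with $U$ an ideal of $\Lambda(n)$. If $U$ is stable under all $u^{-1}\partial_j$, it is stable under all $\partial_j$ and equals $0$ or $\Lambda(n)$. So we have a block.

It remains to see which $\fs$ carry a form $b$; this is known \cite[Proposition 4.3]{FK}. The forms in i) and ii) are classical. On $H(k)=\{f\in\Lambda(k):\int f=0\}/\K$, with the Poisson bracket, one takes $\int fg$. Each of $\mathfrak{spe}(k)$, $W(k)$, $S(k)$, $\tilde S(k)$ contains, as an $\mathfrak{sl}(k)$-module, exactly one of $S^2(\K^k)$ and its dual, so it is not self-dual.\fin

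\begin{rema}{\rm
Case iii) with $k$ even corrects the assertion in \cite[Remark 4]{BBB} that $H(k)$ is never quadratic for $k\geq5$. The theorems of \cite{BBB} are not affected.}
\end{rema}

\section{Classification of quadratic Lie superalgebras}

We return to an arbitrary field of characteristic different from $2$.

\subsection{Data and their cohomology sets}

\begin{defi}{\rm
A {\it datum} $\T=(\fl,\fa,\rho,\fm,\theta)$ consists of
\begin{enumerate}
\item[i)] a Lie superalgebra $\fl$ and a completely reducible orthogonal $\fl$-module $(\fa,\rho)$;
\item[ii)] an orthogonal sum of blocks $\fm$ and a homomorphism $\theta:\fl\to\Out_a(\fm)$ such that no block has a non-zero proper ideal stable under $\theta(\fl)$.
\end{enumerate}
An isomorphism of data consists of an isomorphism of the superalgebras $\fl$ and isometries of the $\fa$ and of the $\fm$, which intertwine $\rho$ and $\theta$.}
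\end{defi}

We regard $\fa$ as abelian and put $\fc=\fa\oplus\fm$. By Theorem \ref{onestep}, each quadratic Lie superalgebra has a canonical datum. Fix a linear section $j:\Out_a(\fm)\to\Der_a(\fm)$. {\it In characteristic zero we take $j$ to be a homomorphism}, as Theorem \ref{split} allows. Define $\kappa\in C^2(\fl,\fm)$ and $P_\T\in C^4(\fl)$ by
\[
\ad\kappa(X,Y)=[j\theta X,j\theta Y]-j\theta[X,Y],\qquad P_\T=q(\kappa).
\]

\begin{defi}{\rm
A {\it cocycle} of $\T$ is a pair $(\alpha,\gamma)\in C^2(\fl,\fa)\times C^3(\fl)$ such that
\begin{equation}\label{cocy}
d\alpha=0,\qquad d\gamma=q(\alpha)+P_\T.
\end{equation}
The set $\mathcal H(\T)$ is obtained by identifying, for all $\tau\in C^1(\fl,\fa)$ and $\sigma\in C^2(\fl)$, the cocycle $(\alpha,\gamma)$ with $(\alpha+d\tau,\gamma')$, where
\[
\gamma'(X,Y,Z)=(\gamma+d\sigma)(X,Y,Z)+\cyc B\bigl((\alpha+\tfrac12d\tau)(X,Y),\tau Z\bigr).
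\]}
\end{defi}

\begin{prop}\label{coh}
For each cocycle, $(\rho\oplus j\theta,\ \alpha+\kappa,\ \gamma)$ is a context. Denote its extension by $\fd(\T,\alpha,\gamma)$. This gives a bijection from $\mathcal H(\T)$ to the set of equivalence classes of generalized double extensions of $\fc$ by $\fl$ which induce $\rho$ and $\theta$.
\end{prop}

\dem Derivations of $\fc$ preserve $\fa=\fz(\fc)$ and $\fm=[\fc,\fc]$. If a context induces $\rho$ and $\theta$, Proposition \ref{gauge}, with a unique $\tau\in C^1(\fl,\fm)$, brings $\phi$ to $\rho\oplus j\theta$. For this $\phi$, equation (\ref{c1}) says that $\psi=\alpha+\kappa$ with $\alpha\in C^2(\fl,\fa)$. The $\fm$-component of (\ref{c2}) is automatic: its image under $\ad$ vanishes by (\ref{c1}) and the Jacobi identity, and $\fz(\fm)=0$. The $\fa$-component is $d\alpha=0$. Since $\fa\perp\fm$, equation (\ref{c3}) is the second equation of (\ref{cocy}).

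A transformation of Proposition \ref{gauge} preserves $\phi$ exactly when $\tau$ takes values in $\fa$. It then reduces to the identification defining $\mathcal H(\T)$.\fin

The group $\Aut(\T)$ acts on these equivalence classes by transport of structure, and hence on $\mathcal H(\T)$. In practice one transports the context, then restores $\phi=\rho\oplus j\theta$ with the unique $\tau\in C^1(\fl,\fm)$ just used.

\subsection{Balanced classes}

Put $R_0=\fl$, and let $R_{k+1}$ be the smallest ideal of $\fl$ contained in $R_k$ such that $R_k/R_{k+1}$ is a completely reducible $\fl$-module.

\begin{defi}\label{bal}{\rm
A cocycle $(\alpha,\gamma)$ is {\it balanced} if the following two conditions hold for all $k\geq0$.
\begin{enumerate}
\item[$(A_k)$] There is no minimal ideal $\fk$ of $\fl$, with $\fk\subseteq R_k\cap\ker\rho\cap\ker\theta$ and $[\fk,R_k]=0$, for which the linear system
\begin{align}
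\alpha(X,Z)&=\tau[X,Z]-\rho(X)\tau Z,\label{A1}\\
\gamma(X,Z,Y)&=B(\alpha(X,Y),\tau Z)+\zeta(Z,[X,Y])+\zeta([X,Z],Y)\label{A2}
\end{align}
$(X\in\fl,\ Y\in R_k,\ Z\in\fk)$ has a solution $\tau:\fk\to\fa$, $\zeta:\fk\otimes R_k\to\K_\delta$.
\item[$(B_k)$] The submodule $\fb_k$ of $\fa$ is non-degenerate, where $\fb_k$ is the sum of the simple submodules $U\subseteq\fa$, with $\rho(R_k)U=0$, for which the linear system
\begin{equation}\label{B1}
B(\alpha(X,Y),u)+\eta(u,[X,Y])+\eta(\rho(X)u,Y)=0
\end{equation}
$(X\in\fl,\ Y\in R_k,\ u\in U)$ has a solution $\eta:U\otimes R_k\to\K_\delta$.
\end{enumerate}}
\end{defi}

Both conditions hold trivially as soon as $R_k=0$.

\begin{prop}\label{balprop}
The cocycle $(\alpha,\gamma)$ is balanced if and only if $\fl^\vee$ is the canonical ideal of $\fd=\fd(\T,\alpha,\gamma)$.
\end{prop}

\dem We apply Lemma \ref{crit} to $\I=\fl^\vee$. By duality $\J_k$ is the annihilator of $R_k$, so $M_k=R_k\oplus\fc\oplus R_k^\vee$.

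Condition $(a_k)$ fails exactly when $M_k$ has a simple submodule which projects isomorphically onto a minimal ideal $\fk\subseteq R_k$. Such a submodule is a graph
\[
N=\{Z+\tau Z+\zeta(Z,\cdot):Z\in\fk\},\qquad\tau:\fk\to\fc,\quad\zeta:\fk\otimes R_k\to\K_\delta.
\]
Since $N\cap(\fc\oplus R_k^\vee)=0$, a graph is a submodule if and only if it is killed by $\fl^\vee$ and $\fc$ and is stable under $\fl$. We read these conditions from (\ref{br}).

The graph is killed by $\fl^\vee$ if and only if $[\fk,R_k]=0$. The $\fc$-component of $[\fc,N]=0$ is $\phi(Z)=-\ad\tau Z$. This means that $\rho(Z)=0$, $\theta(Z)=0$ and $\tau Z\in\fa$; in that case $\kappa(Z,\cdot)=0$. The $R_k^\vee$-component is then $\alpha(Z,Y)=\rho(Y)\tau Z$ for $Y\in R_k$. Finally,
\begin{multline*}
[X,Z+\tau Z+\zeta(Z,\cdot)]=[X,Z]_\fl+\alpha(X,Z)+\rho(X)\tau Z\\
+\gamma(X,Z,\cdot)-B(\alpha(X,\cdot),\tau Z)-\zeta(Z,[X,\cdot\,]),
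\end{multline*}
so stability under $\fl$ is (\ref{A1}) together with (\ref{A2}). The equation $\alpha(Z,Y)=\rho(Y)\tau Z$ follows from (\ref{A1}) and $[\fk,R_k]=0$. Hence $(a_k)$ is equivalent to $(A_k)$.

Assume $(a_k)$. The image of $\soc M_k$ in $\fc$ is the sum of those simple submodules of $\fc$ which lift to submodules of $\fc\oplus R_k^\vee$. By Lemma \ref{core} it is the sum of some blocks and of the liftable simple submodules $U\subseteq\fa$. A lift of $U$ is a graph $\{u+\eta(u,\cdot)\}$, and $\fl^\vee$ kills it. By (\ref{br}) it is stable under $\fc$ if and only if $\rho(R_k)U=0$, and under $\fl$ if and only if (\ref{B1}) holds. So the image is the orthogonal sum of $\fb_k$ and some blocks, and $(b_k)$ is equivalent to $(B_k)$.\fin

It follows that the balanced cocycles define a subset $\mathcal H(\T)_b$ of $\mathcal H(\T)$ which is stable under $\Aut(\T)$. We can now prove our main result.

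\begin{theor}\label{main}
Let $\K$ be a field of characteristic different from $2$, and let $\delta\in\mathbb Z_2$. The construction $(\T,\alpha,\gamma)\mapsto\fd(\T,\alpha,\gamma)$ induces a bijection from
\[
\coprod_{\T}\ \mathcal H(\T)_b\,/\Aut(\T)
\]
onto the set of isometry classes of quadratic Lie superalgebras of parity $\delta$ over $\K$. Here $\T$ runs over representatives of the isomorphism classes of data.

In characteristic zero, $\kappa=0$ and $P_\T=0$. Thus $\phi$ is a representation of $\fl$, the map $\psi=\alpha$ takes values in the abelian part $\fa$, and $\mathcal H(\T)$ depends only on $\fl$ and the orthogonal module $\fa$. If moreover $\K$ is algebraically closed, the blocks of $\fm$ are those of Theorem \ref{list}.
\end{theor}

\dem By Theorem \ref{onestep} and Proposition \ref{coh}, any quadratic Lie superalgebra $\g$ is isometric to some $\fd(\T,\alpha,\gamma)$, with $\can(\g)$ corresponding to $\fl^\vee$. The cocycle is balanced by Proposition \ref{balprop}. Classes in the same orbit clearly give isometric superalgebras. So the map is well defined and surjective.

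Let $\Psi:\fd(\T,\alpha,\gamma)\to\fd(\T',\alpha',\gamma')$ be an isometry, both cocycles being balanced. By Proposition \ref{balprop} it maps $\fl^\vee$ onto $\fl'^\vee$. It therefore induces an isomorphism $\fl\to\fl'$ and an isometry of the cores, which respects their centres, their derived algebras and the outer actions. This is an isomorphism of data, so $\T=\T'$ and we obtain an element of $\Aut(\T)$. After transporting the first extension by this element, $\Psi$ becomes an equivalence. By Proposition \ref{coh} the two classes lie in the same orbit.

In characteristic zero $j\theta$ is a homomorphism, so $\kappa=0$.\fin

\noindent{\bf Examples}
\begin{enumerate}
\item For Lie algebras in characteristic zero, $\fm$ is semisimple and $\theta=0$. Then $\fm$ splits off as an orthogonal summand, and we recover a scheme of the form given in \cite{KO} over $\mathbb R$.
\item If $\fa=0$ and $\theta$ is injective, every cocycle is balanced. In characteristic zero $\mathcal H(\T)$ is then the even part of $H^3(\fl,\K_\delta)$. With $\dim\fl=1$ one obtains in this way $\mathfrak{gl}(n|n)$ for $n\geq2$, $\mathfrak q(n)$ for $n\geq3$, and the $8$-dimensional double extension of $\mathfrak{sl}(2)\otimes\Lambda(1)$ by $\K\partial_1$. By Proposition \ref{layer}, none of them is a generalized double extension of a solvable superalgebra.
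\end{enumerate}

\subsection{The Pontryagin term is needed in every odd characteristic}

\begin{prop}\label{charp}
Let $\K$ have characteristic $p>2$. There is a quadratic Lie algebra of dimension $p^4+7$ whose canonical datum $\T$ is such that $P_\T$ is not a coboundary, whatever the choice of $j$. In particular Theorem \ref{split} fails over $\K$.
\end{prop}

\dem Give $O=\K[x_1,\dots,x_4]/(x_1^p,\dots,x_4^p)$ the Poisson bracket defined by $\partial_1\wedge\partial_2+\partial_3\wedge\partial_4$. Let $\int f$ be the coefficient of $(x_1x_2x_3x_4)^{p-1}$ in $f$. Then $\fm=\{f\in O:\int f=0\}/\K$ is the simple Hamiltonian Lie algebra of dimension $p^4-2$ \cite[Chapter 4]{SF}, and $B(f,g)=\int fg$ makes it a block. The vector fields
\[
D_1=x_1^{p-1}\partial_2,\quad D_2=-x_2^{p-1}\partial_1,\quad D_3=x_3^{p-1}\partial_4,\quad D_4=-x_4^{p-1}\partial_3
\]
preserve the Poisson bracket and satisfy $\int D_if=0$, so they lie in $\Der_a(\fm)$. They are linearly independent modulo $\ad\fm$: apply them to the coordinates, and note that $\partial_if$ never contains the monomial $x_i^{p-1}$. One computes
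\[
[D_1,D_2]=\ad\bigl((x_1x_2)^{p-1}\bigr),\qquad[D_3,D_4]=\ad\bigl((x_3x_4)^{p-1}\bigr),
\]
and the other pairs commute. The classes $X_i$ of the $D_i$ therefore span a $4$-dimensional abelian subalgebra $\fl$ of $\Out_a(\fm)$. Let $\theta$ be the inclusion, and choose $j$ with $jX_i=D_i$. Then
\[
P_\T(X_1,X_2,X_3,X_4)=\int(x_1x_2)^{p-1}(x_3x_4)^{p-1}=1.
\]
Let $\fa=\K v$ be a trivial module with $B(v,v)=-1$, and put $\alpha=(X_1^*\wedge X_2^*+X_3^*\wedge X_4^*)v$. Then $q(\alpha)=-P_\T$, so $(\alpha,0)$ is a cocycle. It is balanced, because $\theta$ is injective and $\dim\fa=1$. Hence $\T$ is the canonical datum of $\fd(\T,\alpha,0)$, which has dimension $p^4+7$.

Changing $j$ amounts to applying Proposition \ref{gauge} with $\tau\in C^1(\fl,\fm)$, which does not change $\alpha$. Since $\fl$ is abelian, $d$ vanishes on scalar cochains. So (\ref{cocy}) gives $P_\T=-q(\alpha)\neq0$ for every $j$, and this is not a coboundary.\fin

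\section{The $T^*$-extensions are detected by composition factors}

In this section $\K$ is algebraically closed, of characteristic different from $2$. A simple $\g$-module $V$ is {\it self-dual} if $V\cong V^\vee$. We write $[M:V]$ for the multiplicity of $V$ in a composition series of $M$. Recall that isomorphisms are even, so that $V$ and $\Pi V$ may be different.

\begin{theor}\label{tstar}
Let $\g$ be a quadratic Lie superalgebra and $\I$ an ideal which is maximal among the isotropic ideals. As a $\g$-module, $\I^\perp/\I$ is the direct sum of one copy of each self-dual simple module $V$ for which $[\g:V]$ is odd. In particular, $\g$ is a $T^*$-extension if and only if every self-dual simple module occurs in $\g$ with even multiplicity.
\end{theor}

\dem The core $\fc$ of $\I$ has no non-zero isotropic submodule. So $n(\fc)=0$, and $\fc$ is an orthogonal sum of non-degenerate simple submodules, which are self-dual. Suppose $f:V\to V'$ is an isomorphism between two distinct summands. By Schur's lemma $B(fx,fy)=cB(x,y)$ with $c\ne0$. If $t^2c=-1$, the graph of $tf$ is an isotropic submodule, a contradiction. So $\fc$ is multiplicity free.

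Since $\g/\I^\perp\cong\I^\vee$, every self-dual $V$ satisfies
\[
[\g:V]=[\I:V]+[\fc:V]+[\I^\vee:V]=2[\I:V]+[\fc:V].
\]
This determines $\fc$. By Proposition \ref{gde}, $\g$ is a $T^*$-extension if and only if some isotropic ideal, necessarily maximal, has zero core.\fin

The modules to be examined come from the semisimple quotient of $\g$. This follows from an extension of Duflo's theorem \cite[Theorem 5.1]{BBB}, which is the case of solvable $\g$ and $V^*\cong V$; we follow the idea of its proof.

\begin{prop}\label{duflo}
Let $V$ be a simple module over a Lie superalgebra $\g$, with $V^*\cong V$ or $V^*\cong\Pi V$. Then the solvable radical of $\g$ acts trivially on $V$.
\end{prop}

\dem Let $\fn$ be an ideal of $\g$ and $U$ a simple $\fn$-submodule of $V$. Let $V'$ be the largest $\fn$-submodule of $V$ whose composition factors are all isomorphic to $U$ or $\Pi U$. For homogeneous $T\in\g$, the map $V'\to V/V'$ induced by $T$ is an $\fn$-homomorphism of parity $|T|$. By maximality it is zero, so $V'=V$. Consequently $U^*\cong U$ or $U^*\cong\Pi U$. Moreover, if $U$ is trivial, the $\fn$-invariants form a non-zero $\g$-submodule, and $\fn V=0$.

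Taking for $\fn$ the radical, we are reduced to the case of solvable $\g$, where we use induction on $\dim\g$. If $\g\neq0$, choose a hyperplane $\fn\supseteq[\g,\g]$ and a homogeneous $T\notin\fn$. By induction $U$ is trivial, so $\fn V=0$. If $T$ is odd, then $T^2=\frac12[T,T]$ acts by zero, and the non-zero submodule $\ker T$ is all of $V$. If $T$ is even, it acts by a scalar $t$ on $V$ and by $-t$ on $V^*$, so $t=0$.\fin

\begin{coro}
If $\I$ is a maximal isotropic ideal of $\g$, then $[\operatorname{rad}\g,\I^\perp]\subseteq\I$. If $\g$ is solvable, then $\dim\I^\perp/\I\leq1$ when $B$ is even, and $\g$ is a $T^*$-extension when $B$ is odd.
\end{coro}

\dem The first statement combines the two preceding results. For solvable $\g$, the core is thus a multiplicity free sum of non-degenerate trivial lines. Such a line exists only for $\delta=\bar0$, and it is then even.\fin

For even $B$ we recover the maximal isotropic ideal of \cite[Theorem 5.4]{BBB}.

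\section{Ordinary double extensions suffice exactly for the simple Lie algebras and $\mathfrak{osp}(1|2n)$}

Let now $\K$ be algebraically closed of characteristic zero. For a simple Lie algebra acting on a quadratic Lie algebra, part i) below is classical \cite{MR,FS}.

\begin{theor}\label{opt}
Let $\fs$ be a simple Lie superalgebra.
\begin{enumerate}
\item[i)] If $\fs$ is a Lie algebra or $\mathfrak{osp}(1|2n)$, every generalized double extension by $\fs$ is isometric to an ordinary double extension by $\fs$.
\item[ii)] In every other case, and for either parity $\delta$, there is a quadratic Lie superalgebra $\g$ with a unique maximal ideal $\J$, such that $\g/\J\cong\fs$ and $\g\to\fs$ has no section which is a homomorphism. This $\g$ is a generalized double extension by $\fs$, but not an ordinary one.
\end{enumerate}
\end{theor}

\dem {\bf 1.} Let $\fs$ be as in i). Then $H^2(\fs,M)=0$ for every module $M$. Indeed one may assume $M$ simple. If $M$ is non-trivial, the Casimir operator acts on it by a non-zero scalar, which kills the cohomology \cite{SZ}. If $M$ is trivial, one uses that finite-dimensional $\fs$-modules are completely reducible \cite{DH}, applied to the adjoint action on a central extension.

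We claim that every surjection $\fe\to\fs$ splits, and argue by induction on the dimension of its kernel $\fn$. If $\fn$ contains a smaller non-zero ideal $\fn'$ of $\fe$, split first $\fe/\fn'\to\fs$, and then the preimage of the resulting copy of $\fs$. So let $\fn$ be a minimal ideal. If it is abelian, use $H^2(\fs,\fn)=0$. If not, it is differentiably simple. Theorem \ref{split} gives a complement to $\ad\fn$ in $\Der(\fn)$, and its preimage in $\fe$ is a subalgebra complementary to $\fn$.

Thus, if $\I$ is an isotropic ideal of $\g$ with $\g/\I^\perp\cong\fs$, we can write $\g=\fs\oplus\I^\perp$ with $\fs$ a subalgebra. The space $(\fs+\I)^\perp$ is an $\fs$-stable complement to $\I$ in $\I^\perp$. In the decomposition $\g=\fs\oplus(\fs+\I)^\perp\oplus\I$, invariance of $B$ shows that the brackets are (\ref{br}) with $\psi=0$ and $\gamma=0$. The form is the standard one plus $B|_{\fs\times\fs}$. This proves i).

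\medskip\noindent{\bf 2.} Every other $\fs$ in (F2) has an odd element $x\neq0$ with $[x,x]=0$. In the classical cases take an odd root vector whose doubled root is not a root. Take $\xi_2\xi_3\partial_1$ in $W(k)$, $S(k)$ and $\tilde S(k)$, and $\partial_1$ in $H(k)$.

Let $N=U(\fs)\otimes_{U(\fs_{\bar0})}\K$, which is finite-dimensional. Let $e=1\otimes1$, let $\varepsilon:N\to\K$ be the augmentation, and put $\Omega=\ker\varepsilon$. By the Poincar\'e--Birkhoff--Witt theorem, the kernel of $x$ on $N$ equals its image. By the K\"unneth formula the same holds on $Q=N\otimes\Omega$. The map $\pi=\varepsilon\otimes1:Q\to\Omega\subseteq N$ is a homomorphism onto $\Omega$. Hence
\[
\{(y,w)\in\fs\ltimes Q:\ \pi w=ye\}
\]
is a subalgebra of $\fs\ltimes Q$ which maps onto $\fs$ with abelian kernel.

Suppose $x$ has a lift $(x,w)$ of square zero in this subalgebra. Then $xw=0$, so $w=xw'$ and $x(e-\pi w')=0$. Therefore $e-\pi w'\in xN\subseteq\Omega$, which is absurd since $\varepsilon(e-\pi w')=1$. So the extension does not split. The last term $\fe$ of its derived series is a perfect non-split extension of $\fs$ with abelian kernel.

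\medskip\noindent{\bf 3.} Let $M$ be a faithful $\fe$-module, for instance $\fs\oplus Q\oplus\K$ with the natural affine action. Choose a simple $\fs$-module $L$ with $\dim L>\dim M$. It exists because $\fs_{\bar0}$ has a non-zero Levi subalgebra, hence simple modules of arbitrarily large dimension, and each of them occurs in a composition factor of the $\fs$-module induced from it.

Put $V=L\otimes M$. Neither $V$ nor $V^\vee$ has non-zero $\fe$-invariants, since a simple module of dimension $\dim L$ has no non-zero homomorphism to $M$ or $M^\vee$. Also $V$ is faithful. Indeed, an element acting by zero on $V$ acts by a scalar on $L$. Its image in $\fs$ is then central, hence zero, so the element acts by zero on $M$.

Let $\g=\fe\oplus(V\oplus V^\vee)\oplus\fe^\vee$ be the ordinary double extension by $\fe$ of the abelian superalgebra $V\oplus V^\vee$ with its hyperbolic form. Suppose $X+u+F$ is central. Then $X=0$ by faithfulness, $u=0$ as there are no invariants, and $F=0$ as $\fe$ is perfect. So $\fz(\g)=0$, and $\g$ is perfect.

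The kernel $\J$ of $\g\to\fe\to\fs$ is solvable, and every maximal ideal has a non-abelian simple quotient. So $\J$ is the only maximal ideal. The proper ideal $\J^\perp$ lies in $\J$, hence is isotropic, and $\g$ is a generalized double extension by $\fs$. A homomorphic section of $\g\to\fs$ would split $\fe\to\fs$, so there is none. An ordinary double extension by $\fs$ would provide one.\fin

\begin{coro}
In the inductive description of \cite[Theorem 3.3]{BBB}, the generalized double extensions by a simple Lie superalgebra $\fs$ can be replaced by ordinary ones if and only if $\fs$ is a Lie algebra or $\mathfrak{osp}(1|2n)$. No simple $\fs$ can be omitted from that description.
\end{coro}

\dem Suppose that $\g$ is not simple and has a unique maximal ideal, with quotient $\fs$. Then $\g$ is not a proper orthogonal sum, and has no other simple or one-dimensional quotient. So the last step of any construction of $\g$ is an extension by $\fs$. For every simple $\fs$, the $T^*$-extension $\fs\ltimes\fs^\vee$ is such a superalgebra, being perfect with abelian radical. The rest follows from Theorem \ref{opt}.\fin

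\end{document}
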